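\documentclass[]{elsarticle}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{claim}[teo]{Claim}
\newtheorem{defn}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[teo]{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\fsc}{\mathcal{F}_{sc}}

\begin{document}

\begin{frontmatter}

\title{A short proof of the forbidden induced subgraph characterization of split circle graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Circle graphs are the intersection graphs of chords of a circle, and split graphs are the graphs whose vertices can be divided into a clique and a stable set. Bonomo-Braberman, Dur\'an, Pardal and Safe determined the minimal split graphs that are not circle graphs. Their proof is a long case analysis built on a separate theory of labeled and colored matrices. In this work, we give a short proof, whose only external ingredient is Tucker's theorem on the consecutive-ones property. If a split graph has no forbidden subgraph and no sun, then a circle model comes from a linear ordering of the clique. If it has a sun, then the maximal neighborhoods of the stable vertices form an odd ring, and the model is assembled from sun-free pieces along this ring.
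\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec:intro}

A \emph{circle model} of a graph assigns a chord of a circle to each vertex, so that two vertices are adjacent exactly when their chords meet. A graph with such a model is a \emph{circle graph}. The class goes back to Even and Itai~\cite{EI}. Naji~\cite{Naji} described it by a system of linear equations, and Paul and Rutter~\cite{PR} recognize it in linear time. Its obstructions are known up to local complementation, by Bouchet~\cite{Bouchet}, and up to pivoting, by Geelen and Oum~\cite{GO}. A list of all its minimal forbidden induced subgraphs is not known; see the survey~\cite{DGS}.

Graphs in this work are finite and simple, and $N(v)$ is the set of neighbors of $v$. We write $G=(K,S)$ for a \emph{split graph} whose vertex set is partitioned into a clique $K$ and a stable set $S$. Such a graph is determined by the $(0,1)$-matrix $A(S,K)$ of adjacencies between $S$ (the rows) and $K$ (the columns). Conversely, each $(0,1)$-matrix $T$ determines a split graph $G(T)$. We identify a row with the set of columns in which it has a $1$, so the row of $s\in S$ is $N(s)$.

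Table~\ref{tab:matrices} defines the matrices that we need. The graph of $M_I(k)$ is the \emph{$k$-sun}. The graph of $M_I^*(k)$ is the \emph{$k$-sun with center}; the center is adjacent to the $k$ clique vertices of the sun and to nothing else. The graph of $M_0$ is the join of the $3$-sun, or \emph{tent}, with one vertex. Let $\F$ consist of
\begin{itemize}
\item $M_0$, $M_{III}(3)$, $M_{IV}$, $M_V$ and $F_0$;
\item $M_I(k)$, $M_{II}(k)$ and $M_{III}(k)$ for even $k\geq4$;
\item $M_I^*(k)$ for odd $k\geq3$, and $F_1(k)$ and $F_2(k)$ for odd $k\geq5$.
\end{itemize}
Then $\fsc=\{G(T):T\in\F\}$ is the family of graphs considered in~\cite{BDPS}. A graph is \emph{$\fsc$-free} if it has no induced subgraph in this family.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{lll}
\hline
Matrix & Columns & Rows\\
\hline
$M_I(k)$, $k\geq3$ & $[1,k]$ & $\Pi_k$, $\{1,k\}$\\
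$M_{II}(k)$, $k\geq4$ & $[1,k]$ & $\Pi_{k-1}$, $[1,k-2]\cup\{k\}$, $[2,k]$\\
$M_{III}(k)$, $k\geq3$ & $[1,k+1]$ & $\Pi_k$, $[2,k-1]\cup\{k+1\}$\\
$M_{IV}$ & $[1,6]$ & $\{1,2\}$, $\{3,4\}$, $\{5,6\}$, $\{2,4,6\}$\\
$M_V$ & $[1,5]$ & $\{1,2\}$, $\{3,4\}$, $\{1,2,3,4\}$, $\{1,4,5\}$\\
\hline
$M_I^*(k)$, $k\geq3$ & $[1,k+1]$ & $\Pi_k$, $\{1,k\}$\\
$M_0$ & $[1,4]$ & $\{1,2,4\}$, $\{2,3,4\}$, $\{1,3,4\}$\\
$F_0$ & $[1,5]$ & $\{1,2,3\}$, $\{2,3,4\}$, $\{3,4,5\}$\\
$F_1(k)$, $k\geq5$ & $[1,k-1]$ & $\Pi_{k-1}$, $[1,k-2]$, $[2,k-1]$\\
$F_2(k)$, $k\geq5$ & $[1,k]$ & $\Pi_k$, $[2,k-1]$\\
\hline
\end{tabular}
\caption{Here $[a,b]=\{a,\dots,b\}$, and $\Pi_n$ stands for the rows $\{1,2\},\{2,3\},\dots,\{n-1,n\}$. The matrices in the upper half are the \emph{Tucker matrices}.}\label{tab:matrices}
\end{table}

The purpose of this work is to give a short proof of the following theorem.

\begin{teo}[Bonomo-Braberman, Dur\'an, Pardal and Safe~\cite{BDPS}]\label{teo:main}
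A split graph is a circle graph if and only if it is $\fsc$-free.
\end{teo}

The only earlier proof that we know is that of~\cite{BDPS}, parts of which are carried out in Pardal's thesis~\cite{Pardal}. It starts from the forbidden subgraphs for permutation graphs and treats separately the graphs containing a tent, a $4$-tent, a co-$4$-tent or a net. It depends on a characterization of certain labeled and colored (``enriched'') matrices, proved in the companion paper~\cite{DPS}, and it also uses split decomposition and local complementation. None of these tools is needed here. The one result that we quote is Tucker's theorem~\cite{Tucker}, which the earlier proof uses too.

We do borrow two ideas. The first is the notion of a $2$-nested matrix, in the original unlabeled form of Pardal, Dur\'an, Grippo and Safe~\cite{PDGS}. Lemma~\ref{lem:nosun} below is essentially their characterization, with a shorter proof. The second comes from the tent case of~\cite{BDPS}, where the clique is cut into six cyclically arranged parts, and two colors record on which side of the circle a chord is drawn. Our main change is to cut the clique along the \emph{maximal} rows. Every row then meets at most three consecutive parts, and the problem for each part becomes an instance of the sun-free case.

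This work is organized as follows. Section~\ref{sec:prelim} restates circle models in terms of rows and constructs the partition of $K$. Section~\ref{sec:char} builds the model, first without and then with a sun. It ends by showing that the graphs in $\fsc$ are minimal non-circle graphs. Section~\ref{sec:final} contains some final remarks.

\section{Preliminaries}\label{sec:prelim}

A matrix \emph{contains} $T$ if it has a submatrix equal to $T$ up to permutations of rows and columns. If $A(S,K)$ contains $T$, then $G(T)$ is an induced subgraph of $G$. We disregard empty rows and repeated copies of a row, so the rows of a matrix are distinct nonempty sets. A row is \emph{maximal} if it lies in no other row.

Two sets are \emph{nested} if one includes the other, and they \emph{overlap} if they intersect and are not nested. The \emph{overlap graph} of a matrix has the rows as vertices and the overlapping pairs as edges. A matrix has the \emph{consecutive-ones property} (C1P) if some linear ordering of its columns makes every row an interval.

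\begin{teo}[Tucker~\cite{Tucker}; notation as in~\cite{Safe}]\label{teo:tucker}
The minimal matrices without the C1P are exactly the Tucker matrices. That is, a matrix has the C1P if and only if it contains no Tucker matrix, and deleting a row or a column from a Tucker matrix leaves a matrix with the C1P.
\end{teo}

\begin{defn}[\cite{PDGS}]\label{def:2nested}
A matrix is \emph{$2$-nested} if it has the C1P and its overlap graph is bipartite. A \emph{layout} of such a matrix consists of an ordering of the columns in which every row is an interval, and a coloring of the rows with red and blue in which overlapping rows have different colors.
\end{defn}

\begin{remark}\label{rem:overlap}
One reads from Table~\ref{tab:matrices} that the overlap graphs of $M_{IV}$ and $M_V$ are stars, and that the overlap graph of every other member of $\F$ is a cycle through all the rows. This cycle is odd exactly for $M_0$, $M_I^*(k)$, $M_{III}(3)$, $F_0$, $F_1(k)$ and $F_2(k)$. The matrices $F_0$, $F_1(k)$ and $F_2(k)$ have the C1P.
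\end{remark}

\begin{lema}\label{lem:three}
In a matrix containing none of $M_0$, $M_{III}(3)$ and $F_0$, no column lies in three pairwise overlapping rows.
\end{lema}

\begin{proof}
Suppose that $B$, $C$ and $D$ overlap pairwise and share a column. Call a column \emph{private} if it lies in just one of these three rows. If $B$ has no private column, then $B\setminus D$ provides a column lying in $B$ and $C$ only, and $B\setminus C$ provides one lying in $B$ and $D$ only. The same applies to $C$ and to $D$. Together with the common column, we therefore find $M_{III}(3)$ if all three rows have private columns, $F_0$ if exactly two do, and $M_0$ if at most one does.
\end{proof}

\subsection{Circle models of split graphs}

Let $G=(K,S)$ and $n=|K|$; we may assume $n\geq1$. Given an ordering of $K$, place $2n$ equally spaced \emph{marks} on a circle and label them by running through the ordering twice. Each column then labels two antipodal marks. An \emph{arc of a row $Q$} is a closed arc whose ends are marks and whose marks carry each label of $Q$ once and no other label. A single mark counts as an arc. An arc of a row has at most $n$ marks, so it is disjoint from its antipodal image.

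\begin{defn}
An \emph{antipodal model} of $A(S,K)$ consists of such a labeling and of two antipodal arcs of each row, one red and one blue, such that any two arcs of the same color are disjoint or nested.
\end{defn}

\begin{lema}\label{lem:model}
$G$ is a circle graph if and only if $A(S,K)$ has an antipodal model. In particular, $G$ is a circle graph if $A(S,K)$ is $2$-nested.
\end{lema}

\begin{proof}
Take a circle model of $G$. As usual, a small perturbation makes all endpoints distinct. The chords of $K$ cross pairwise, so each of them has $n-1$ endpoints of the others on either side. Moving the endpoints without changing their cyclic order, we may turn these chords into equally spaced diameters, whose ends are the marks. For each row $Q$, choose $s\in S$ with $N(s)=Q$. The chord of $s$ cuts off an arc of at most half the circle, and this arc holds exactly one end of each diameter crossed by $s$ and no other mark. Shrink it to its first and last marks, color it red, and color its antipodal image blue. As the chords of $S$ do not meet, the red arcs are pairwise disjoint or nested, and then so are the blue arcs.

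Conversely, given an antipodal model, represent $K$ by the diameters through the marks. Choose small distinct numbers $\varepsilon_s>0$, for $s\in S$, that increase with $|N(s)|$. Lengthen the red arc of $N(s)$ by $\varepsilon_s$ at both ends, and join the two ends by a chord. If $N(s)=\emptyset$, use a tiny chord that meets nothing. The lengthened arcs are disjoint or strictly nested, so these chords do not meet. The chord of $s$ crosses exactly the diameters of $N(s)$.

Finally, given a layout, label the marks by its ordering. Each row has an arc in the first run through the ordering, which receives the color of the row, and an arc in the second run, which receives the other color. This is an antipodal model.
\end{proof}

\subsection{Partition of $K$ for a graph containing a sun}

For $k\geq3$, a \emph{$k$-sun} in a matrix is a copy of $M_I(k)$. It consists of rows $W_1,\dots,W_k$ and columns $c_1,\dots,c_k$ such that $c_i$ lies in $W_i$ and $W_{i+1}$ and in no other of these rows, with indices modulo $k$. If $G$ is $\fsc$-free, then in $A(S,K)$
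\begin{equation}\label{eq:sun}
\parbox{0.85\textwidth}{\emph{every sun has an odd number of rows, its rows cover $K$, and no row of the matrix includes all its columns.}}\tag{$*$}
\end{equation}
Indeed, even suns are forbidden, and either an uncovered column or a row including $c_1,\dots,c_k$ would be a center.

\begin{lema}\label{lem:ring}
Let $G=(K,S)$ be $\fsc$-free, and suppose that $A(S,K)$ contains a sun. Then the maximal rows can be listed as $W_1,\dots,W_k$, with $k\geq3$ odd, so that
\begin{enumerate}
\item each column lies in one or two of them, and
\item two of them intersect if and only if they are consecutive modulo $k$.
\end{enumerate}
\end{lema}

\begin{proof}
Take a sun $W_1,\dots,W_k$, $c_1,\dots,c_k$ with $k$ as small as possible. Let $Q$ be a maximal row including $W_1$, so that $c_1,c_k\in Q$. Suppose that $Q$ has a third column of the sun. By~\eqref{eq:sun} it does not have them all. Hence there are $a,b$ with $1\leq a<b\leq k$ and $2\leq b-a<k-1$ such that $Q$ has $c_a$ and $c_b$ but none of $c_{a+1},\dots,c_{b-1}$. Then $Q,W_{a+1},\dots,W_b$ and $c_a,\dots,c_b$ form a shorter sun, a contradiction. So $Q$ can replace $W_1$. Repeating this for each row of the sun, we may assume that all the $W_i$ are maximal.

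By~\eqref{eq:sun}, $k$ is odd and the $W_i$ cover $K$. Intersecting maximal rows overlap, so by Lemma~\ref{lem:three} no column lies in three maximal rows. This gives the first assertion. If nonconsecutive rows $W_i$ and $W_j$, with $i<j$, shared a column $x$, then $W_i,\dots,W_j$ and $c_i,\dots,c_{j-1},x$ would form a shorter sun. This gives the second.

It remains to exclude a further maximal row $Q$. Each column of $Q$ would lie in exactly one $W_i$; in particular, $Q$ would have none of $c_1,\dots,c_k$. Since $Q$ is included in no $W_i$, it has columns $x\in W_i$ and $y\in W_j$ with $i<j$. Going from $W_i$ to $W_j$ in either direction around the sun, and returning through $y$, $Q$ and $x$, we obtain two suns. They have $(j-i)+2$ and $k-(j-i)+2$ rows. As $k$ is odd, one of these numbers is even, contrary to~\eqref{eq:sun}.
\end{proof}

In the situation of Lemma~\ref{lem:ring}, put
\[
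X_i=W_i\cap W_{i+1},\qquad P_i=W_i\setminus(X_{i-1}\cup X_i).
\]
We call $P_1,X_1,\dots,P_k,X_k$ the \emph{parts} of $K$. They are pairwise disjoint and cover $K$. Each $X_i$ is nonempty, while $P_i$ may be empty. Every row is included in some $W_i=X_{i-1}\cup P_i\cup X_i$.

\section{Characterization of split circle graphs by forbidden induced subgraphs}\label{sec:char}

We show that an $\fsc$-free split graph is a circle graph, distinguishing whether or not its matrix contains a sun. The converse is proved in Section~\ref{subsec:proof}.

\subsection{Split graphs containing no sun}

\begin{lema}\label{lem:nosun}
A matrix that contains no sun and no member of $\F$ is $2$-nested.
\end{lema}

\begin{proof}
For odd $k\geq5$, deleting the last column of $M_{II}(k)$ or of $M_{III}(k)$ leaves $F_1(k)$ or $F_2(k)$, respectively. Every other Tucker matrix is a sun or belongs to $\F$. So the matrix has the C1P by Theorem~\ref{teo:tucker}.

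Suppose that the overlap graph has a chordless cycle of odd length $k$. If $k=3$, the three rows have no common column by Lemma~\ref{lem:three}, and so their pairwise intersections yield a $3$-sun. Hence $k\geq5$. From now on we consider only rows of the cycle, and we call such a row \emph{big} if it includes another one.

A big row $Z$ includes all its non-neighbors on the cycle. Indeed, these form a path, and $Z$ includes at least one of them. Let $B$ and $B'$ be consecutive on this path, with $B\subseteq Z$. Then $B'$ meets $Z$ and does not include $Z$, because it overlaps $B$. Since $B'$ does not overlap $Z$, we get $B'\subseteq Z$.

Two nonadjacent big rows would include each other. So there are at most two big rows, and if there are two, they are adjacent. Two rows that are not big are not nested, so they intersect if and only if they are adjacent. If no row is big, then a column from each intersection of consecutive rows gives a $k$-sun, which is excluded.

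The rows that are not big therefore form a path $B_1,\dots,B_m$ with $m\in\{k-1,k-2\}$. Let $Z$ be the big neighbor of $B_1$ and $Z'$ the big neighbor of $B_m$. Choose
\[
x_1\in B_1\setminus Z,\qquad x_j\in B_{j-1}\cap B_j\quad(2\leq j\leq m),\qquad x_{m+1}\in B_m\setminus Z'.
\]
Both $Z$ and $Z'$ include $B_2,\dots,B_{m-1}$. Hence both have $x_2,\dots,x_m$, and each $B_j$ has only $x_j$ and $x_{j+1}$ among the chosen columns. If $m=k-1$, then $Z=Z'$ and we have found $F_2(k)$. If $m=k-2$, then $B_m\subseteq Z$ and $B_1\subseteq Z'$, and we have found $F_1(k)$. Both are excluded, so the overlap graph is bipartite.
\end{proof}

\subsection{Split graphs containing a sun}

Throughout this subsection, $G=(K,S)$ is $\fsc$-free and $A=A(S,K)$ contains a sun. We use the rows $W_i$ and the parts $P_i$, $X_i$ given by Lemma~\ref{lem:ring}.

\subsubsection{The matrices $\mathbb A_i$ and $\mathbb B_i$}

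We attach one matrix to each part.
\begin{itemize}
\item The \emph{matrix of $P_i$}, denoted $\mathbb A_i$, has as columns the elements of $W_i$ and two new columns $\ell$ and $r$. Its rows are the rows of $A$ included in $W_i$ and the two new rows $L=X_{i-1}\cup\{\ell\}$ and $R=X_i\cup\{r\}$.
\item The \emph{matrix of $X_i$}, denoted $\mathbb B_i$, has as columns the elements of $W_i\cup W_{i+1}$. Its rows are the rows of $A$ included in $W_i$ or in $W_{i+1}$.
\end{itemize}
A row of $A$ that meets a part is a row of the matrix of that part.

\begin{lema}\label{lem:local}
Every $\mathbb A_i$ and every $\mathbb B_i$ is $2$-nested.
\end{lema}

\begin{proof}
We verify the hypotheses of Lemma~\ref{lem:nosun}. The matrix $\mathbb B_i$ is a submatrix of $A$, so its graph is $\fsc$-free. It has only two maximal rows, so by Lemma~\ref{lem:ring} it contains no sun.

In $\mathbb A_i$, the rows $L$ and $R$ agree on the columns of $W_i$ with $W_{i-1}$ and $W_{i+1}$. A sun in $\mathbb A_i$ cannot use $\ell$ or $r$, since each of them lies in just one row. It would thus give a sun of $A$ with all its columns in the row $W_i$, contrary to~\eqref{eq:sun}.

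Suppose now that $\mathbb A_i$ contains some $T\in\F$. As $T$ contains no sun, it is none of $M_0$, $M_I(q)$, $M_I^*(q)$; in particular, it has no zero column. Replace $L$ and $R$ by $W_{i-1}$ and $W_{i+1}$, and replace $\ell$ and $r$ by a column of $X_{i-2}$ and a column of $X_{i+1}$. If $k\geq5$, this exhibits $\mathbb A_i$ as a submatrix of $A$, a contradiction. So $k=3$. Then $X_{i-2}=X_{i+1}$, and we replace $\ell$ and $r$ by the same column $c$ of this part. The only entries that change are the zeros in positions $(R,\ell)$ and $(L,r)$. If $T$ uses both $\ell$ and $r$, it uses both of these positions, because it has no zero column. Since $A$ does not contain $T$, we may therefore assume by symmetry that $T$ uses $\ell$ and $R$. Thus, within $T$,
\begin{center}
\emph{$L$ is the only row having the column $\ell$, and the row $R$ is disjoint from $L$.}
\end{center}

Call a sequence $L=Q_1,\dots,Q_m=R$ of rows of $T$ a \emph{link} if two of its rows intersect in $T$ exactly when they are consecutive. The column $c$ closes any link into an $m$-sun of $A$. So, by~\eqref{eq:sun},
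\begin{center}
\emph{every link has an odd number of rows and covers all the columns of $T$.}
\end{center}
We compare these two statements with Table~\ref{tab:matrices}.

\smallskip\noindent\textbf{\textit{Case (1)}} \textit{$T$ is $M_{II}(q)$, $F_1(q)$, $F_0$ or $M_V$.} In the first two, each column lies in at least two rows. In $F_0$, no two rows are disjoint. In $M_V$, the row $L$ would be $\{1,4,5\}$, which meets all the other rows.

\smallskip\noindent\textbf{\textit{Case (2)}} \textit{$T=M_{IV}$.} Then $L$ and $R$ are two of the rows of size two, and the link $L,\{2,4,6\},R$ misses a column of the third.

\smallskip\noindent\textbf{\textit{Case (3)}} \textit{$T$ is $M_{III}(q)$ or $F_2(q)$.} The row outside $\Pi_q$ meets all the others, so it is neither $L$ nor $R$. By the symmetry of $T$, we may assume $L=\{1,2\}$ and $R=\{m,m+1\}$. The link $\{1,2\},\dots,\{m,m+1\}$ covers all the columns only if $T=F_2(q)$ and $m=q-1$. But then $m$ is even.

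\smallskip
Each case is contradictory, so $\mathbb A_i$ contains no member of $\F$.
\end{proof}

\subsubsection{Construction of the circle model}

\begin{teo}\label{teo:sun}
If $G=(K,S)$ is $\fsc$-free and $A(S,K)$ contains a sun, then $G$ is a circle graph.
\end{teo}

\begin{proof}
By Lemma~\ref{lem:local}, we can choose layouts of $\mathbb A_i$ and $\mathbb B_i$ in which $W_i$ is red. In $\mathbb B_i$, the intervals $W_i$ and $W_{i+1}$ overlap. In $\mathbb A_i$, the intervals $L$ and $R$ are disjoint and both overlap $W_i$. So $W_{i+1}$ is blue in $\mathbb B_i$, the rows $L$ and $R$ are blue in $\mathbb A_i$, and after reversing the orderings if necessary,
\[
W_i\setminus X_i<X_i<W_{i+1}\setminus X_i\ \text{ in }\mathbb B_i,
\qquad
X_{i-1}<P_i<X_i\ \text{ in }\mathbb A_i.
\]
Order each part as in the layout of its own matrix. Call a row of $A$ \emph{short} if it is included in one part, and \emph{long} otherwise. A short row is an interval of its part. A long row is included in exactly one $W_i$.

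\begin{claim}\label{claim:long}
A long row $Q\subseteq W_i$ is an interval of the concatenation $X_{i-1}P_iX_i$. In the matrix of each part that it meets, $Q$ has the same color as $W_i$.
\end{claim}

Suppose that $Q$ meets $X_i$. It also meets $W_i\setminus X_i$. The layout of $\mathbb B_i$ shows that $Q\cap X_i$ is an initial segment of $X_i$. Moreover, $Q$ overlaps $W_{i+1}$, so it has the color of $W_i$ in $\mathbb B_i$. Symmetrically, if $Q$ meets $X_{i-1}$, then $Q\cap X_{i-1}$ is a final segment of $X_{i-1}$, and $Q$ has the color of $W_i$ in $\mathbb B_{i-1}$. The layout of $\mathbb A_i$ shows that $Q\cap P_i$ is a possibly empty interval of $P_i$. This interval is initial if $Q$ meets $X_{i-1}$, final if $Q$ meets $X_i$, and all of $P_i$ if $Q$ meets both. Lastly, if $Q$ meets $P_i$, then, being long, it overlaps $L$ or $R$, so it has the color of $W_i$ in $\mathbb A_i$. This proves the claim.

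\medskip
Label the marks by running twice through $P_1X_1\cdots P_kX_k$. Each part now has two antipodal copies, and by Claim~\ref{claim:long} each row has two antipodal arcs. The $2k$ arcs of $W_1,\dots,W_k,W_1,\dots,W_k$ follow one another around the circle. Color them alternately red and blue. Because $k$ is odd, the two arcs of each $W_i$ receive different colors. For $Y\in\{P_i,X_i\}$, let $Y^+$ be the copy of $Y$ in the red arc of $W_i$. Note that $X_i^+$ lies in the blue arc of $W_{i+1}$, in agreement with the layout of $\mathbb B_i$. Color the remaining arcs as follows.
\begin{itemize}
\item An arc of a long row $Q\subseteq W_i$ takes the color of the arc of $W_i$ that includes it.
\item If $Q$ is a short row included in the part $Y$, then its arc in $Y^+$ takes the color of $Q$ in the matrix of $Y$, and its other arc takes the other color.
\end{itemize}
Every row has one red and one blue arc. Furthermore, an arc having a mark in $Y^+$ has the color that its row has in the matrix of $Y$. This holds for short rows by definition, and for long rows by Claim~\ref{claim:long}.

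Consider two intersecting arcs of the same color, and let $Q$ and $Q'$ be their rows. The arcs share a mark. Passing to the antipodal arcs if necessary, we may assume that this mark is in $Y^+$ for some part $Y$. Then $Q$ and $Q'$ intersect and have the same color in the matrix of $Y$. So they are nested, say $Q\subseteq Q'$. Since $Q'\neq K$, the marks just beyond the two ends of the arc of $Q'$ have labels outside $Q'$. The arc of $Q$ cannot reach these marks, so it lies in the arc of $Q'$. We have built an antipodal model, and Lemma~\ref{lem:model} applies.
\end{proof}

\subsection{Forbidden graphs and proof of Theorem~\ref{teo:main}}\label{subsec:proof}

One lemma handles all the forbidden graphs at once.

\begin{lema}\label{lem:dichotomy}
If $G=(K,S)$ is a circle graph, then $A(S,K)$ is $2$-nested, or it contains an odd sun such that every column of $A(S,K)$ lies in one or two rows of this sun.
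\end{lema}

\begin{proof}
Take an antipodal model. Suppose first that its arcs do not cover the circle. Cut the circle at an uncovered point that is not a mark, and at its antipode, which is also uncovered. Either half holds one mark of each column and one arc of each row. The order of these marks and the colors of these arcs form a layout.

Suppose now that the arcs cover the circle. Consider those arcs, of either color, that lie in no other arc. They cover the circle, and those of the same color are disjoint, so every point lies in one or two of them. They come in antipodal pairs; list them as $J_1,\dots,J_{2m}$ in the cyclic order of their starting points. Since they are closed, cover the circle and are not nested, each of them meets the next. Hence their colors alternate. The antipodal map sends $J_t$ to $J_{t+m}$ and changes its color, so $m$ is odd. Also $m\neq1$, since an arc is disjoint from its antipodal image.

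Let $Q_t$ be the row of $J_t$ and $J_{t+m}$, for $1\leq t\leq m$. The label of a mark lies in $Q_t$ exactly when the mark lies in $J_t$ or $J_{t+m}$. So every column lies in one or two of $Q_1,\dots,Q_m$. Taking the label of one mark of $J_t\cap J_{t+1}$ for each $t\leq m$, we obtain an $m$-sun with these rows.
\end{proof}

\begin{lema}\label{lem:nocircle}
No member of $\fsc$ is a circle graph.
\end{lema}

\begin{proof}
Let $T\in\F$. Either $T$ is a Tucker matrix or its overlap graph is an odd cycle, by Remark~\ref{rem:overlap}. So $T$ is not $2$-nested. Nor does $T$ have a sun as in Lemma~\ref{lem:dichotomy}. Indeed, the last column of $M_I^*(k)$ lies in no row, and the last column of $M_0$ lies in all of its three rows. The Tucker matrices in $\F$ contain no odd sun, by their minimality. The matrices $F_0$, $F_1(k)$ and $F_2(k)$ contain no sun, as they have the C1P.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:main}]
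Induced subgraphs of circle graphs are circle graphs, so a circle graph is $\fsc$-free by Lemma~\ref{lem:nocircle}. Conversely, let $G=(K,S)$ be $\fsc$-free. If $A(S,K)$ contains no sun, then $G$ is a circle graph by Lemmas~\ref{lem:nosun} and~\ref{lem:model}. Otherwise it is a circle graph by Theorem~\ref{teo:sun}.
\end{proof}

We also recover the minimality of the list.

\begin{teo}[\cite{BDPS}]
Deleting any vertex from a member of $\fsc$ leaves a circle graph.
\end{teo}

\begin{proof}
Let $T'$ arise from $T\in\F$ by deleting a row or a column. If the last column of $M_0$ or of $M_I^*(k)$ is deleted, then $T'$ is an odd sun. It has an antipodal model, in which the arcs between consecutive marks are colored alternately.

In all other cases we show that $T'$ is $2$-nested. It has the C1P: this is immediate for $T=M_0$, and otherwise follows from Theorem~\ref{teo:tucker} and Remark~\ref{rem:overlap}. A deletion creates no new overlap, so we only need to break the odd cycles listed in that remark. Deleting a row breaks the cycle. Deleting a column of $F_0$, or one of the first three columns of $M_0$, makes two rows nested or disjoint. In the remaining cases the deleted column lies in a row of size two, which then overlaps no row.
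\end{proof}

\section{Final remarks and future challenges}\label{sec:final}

We close with two remarks.
\begin{itemize}
\item The proof also describes the split circle graphs. Either $A(S,K)$ is $2$-nested, or its maximal rows form an odd ring as in Lemma~\ref{lem:ring} and all the matrices $\mathbb A_i$ and $\mathbb B_i$ are $2$-nested. These conditions are sufficient, because the construction in Theorem~\ref{teo:sun} uses nothing else.
\item The problem of finding the minimal chordal graphs that are not circle graphs was raised in~\cite{BDPS}. Our argument relies on one clique supplying the coordinates for all the other chords, so it does not settle that problem. It would be interesting to know whether antipodal models of the maximal cliques can be combined along a clique tree.
\end{itemize}

\end{document}
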